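\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}

\title{Surfaces through a very general point of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any smooth hypersurface of degree $d$ in $\PP^n$, and put
$m=2d-n-1$. We prove: (i) optimal lower bounds for the degree and, under a
normality hypothesis, the genus of the curves of a pencil through a very
general point of $X$; (ii) the inequality $2K\cdot H\geq (m-4)H^2$ for every
surface through such a point; and (iii) that no image of a Del Pezzo surface
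passes through such a point if $n\leq 2d-4$. Beheshti and Starr treated
$d=n$, for curves of genus at most one and for Del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex hypersurface of degree $d\leq n$ in $\PP^n$ is rationally
connected, but the very general one is expected not to be unirational when
$d$ is close to $n$. Since unirational varieties are swept out by rational
surfaces, Koll\'ar \cite{Ko2} proposed looking for an obstruction among the
surfaces through a general point. Beheshti and Starr stated the expectation
as follows.

\begin{conj}[\cite{BS}] \label{conj}
For each $n\geq 5$, some smooth hypersurface of degree $n$ in $\PP^n$ is not
swept out by rational surfaces.
\end{conj}

They proved that on \emph{every} smooth hypersurface with $d=n\geq 5$, two
kinds of surfaces lie in a countable union of subvarieties of codimension
$2$. The first are surfaces swept out by a pencil of smooth $(n-1)$-normal
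curves that are rational, or elliptic and nondegenerate. The second are
images of Del Pezzo surfaces. Testa extended this work to complete
intersections of index one; see the introduction of \cite{BR2}. For
$(n+1)/2\leq d\leq n-3$, Beheshti \cite{Be} proved that no sweeping
component of the space of smooth rational curves is uniruled. That result
does not exclude pencils of special curves.

We extend the results on a general point from $d=n$ down to
$d\approx n/2$, to curves of every genus, and to arbitrary surfaces.
Throughout, $n\geq 4$, $X\subset\PP^n$ is an arbitrary smooth complex
hypersurface of degree $d$, and
$$
m=2d-n-1,\qquad k=\lceil m/2\rceil=d-\lceil n/2\rceil .
$$
A \emph{pencil} on $X$ is an integral surface in $\PP^1\times X$ whose image
in $X$ is a surface and whose general fiber over $\PP^1$, the \emph{general
member}, is an integral curve. A curve $\Gamma\subset\PP^n$ is
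\emph{$t$-normal} if $H^0(\PP^n,\OO(t))\to H^0(\Gamma,\OO_\Gamma(t))$ is
surjective.

\begin{thm} \label{thm-pencil}
Assume $m\geq 1$. There is a countable union $Z$ of proper closed
subvarieties of $X$ such that the general member $\Gamma$ of any pencil whose
image is not contained in $Z$ satisfies the following.
\begin{enumerate}
\item[(i)] The degree of $\Gamma$ is at least $k+1$.
\item[(ii)] If $\Gamma$ is $m$-normal, and also $1$-normal in case $m=3$,
then the arithmetic genus of $\Gamma$ is at least $\binom{k}{2}$.
\end{enumerate}
\end{thm}

Both bounds are optimal for every $n$ and $d$.

\begin{thm} \label{thm-sharp}
Whenever $m\geq 1$, there is a smooth hypersurface of degree $d$ in $\PP^n$
whose general point lies in the image of a pencil with general member a
smooth plane curve of degree $k+1$. Such a curve has genus $\binom k2$ and is
$t$-normal for all $t$.
\end{thm}

For $d=n$ we have $m=n-1$, so the normality hypothesis is the one in
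\cite{BS}. The least genus that occurs is then exactly
$\binom{\lfloor n/2\rfloor}{2}$, about $n^2/8$. For arbitrary $d$, surfaces
ruled by a pencil of smooth $m$-normal rational curves miss a very general
point when $n\leq 2d-5$, whereas pencils of conics can sweep out $X$ when
$n=2d-3$.

The next theorem has no normality or rationality hypothesis. For a morphism
$f:S\to X$ from a smooth, connected, projective surface, write $K$ for the
canonical class of $S$ and $H$ for the pullback of the hyperplane class.

\begin{thm} \label{thm-surface}
For every $d$, there is a countable union $Z$ of proper closed subvarieties
of $X$ such that every generically finite morphism $f:S\to X$ with
$f(S)\not\subset Z$ satisfies
$$
2K\cdot H\ \geq\ (2d-n-5)\,H^2 .
$$
\end{thm}

Thus a surface of degree $\delta$ through a very general point has general
hyperplane section of geometric genus at least $1+(m-2)\delta/4$. For every
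$d\geq 3$, equality occurs both with $n=5$ and with $n=2d+1$.

\begin{thm} \label{thm-DP}
There is a countable union $Z$ of proper closed subvarieties of $X$
containing the image of every generically finite morphism $f:S\to X$ in each
of the following cases:
\begin{enumerate}
\item[(i)] $n\leq 2d-4$, $S$ is rational, and $K\cdot H<0$; for instance,
$S$ is any Del Pezzo surface or toric surface;
\item[(ii)] $n\leq 2d-2$ and $S$ is a Del Pezzo surface of degree at least
$5$.
\end{enumerate}
\end{thm}

The range in (ii) is optimal for every $d\geq 3$, and the range in (i) is
optimal for $d=4$. The conclusions concern a very general point, and the
codimension $2$ of \cite{BS} cannot be kept in this generality; see
Remark~\ref{rmk-codim}.

The closest earlier results for $d<n$ are due to Beheshti and Riedl, and
require $X$ to be very general. In \cite{BR1} they exclude pencils of smooth
rational curves of degree up to roughly $d/\sqrt n$. In
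\cite[Section 2]{BR2} they show that Del Pezzo surfaces do not sweep out $X$
if $d>(2-\sqrt2)n+3$. They show the same for rational surfaces with
$K\cdot H\leq\alpha H^2$, where $\alpha$ and $\lambda>2-\sqrt2$ are fixed,
$d\geq\lambda n$, and $n$ is large. Theorems \ref{thm-surface} and
\ref{thm-DP} replace $2-\sqrt 2$ by $1/2$ and ``very general'' by ``smooth''.
For rational surfaces in very general hypersurfaces of small index, the
numerical inequality of \cite{BR2} remains stronger than
Theorem~\ref{thm-surface}.

We do not prove Conjecture~\ref{conj}. We also do not know whether
$1$-normality is needed when $m=3$, or whether Theorem~\ref{thm-DP}(ii)
extends to Del Pezzo surfaces of degree at most $4$ when $d\geq 5$.

As in \cite{BS}, the starting point is that the normal sheaf of a sweeping
surface has many sections. Pairing their exterior products with the normal
sequence of $X$ gives classes in $H^1(S,K-mH)$. These classes, and their
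restrictions to the curves of a pencil, appear in \cite{Be}; they are related
to the differential forms of de Jong and Starr \cite{dJS}. In \cite{BS} and
\cite{Be}, the vanishing of the cohomology of an exterior power then gives a
contradiction. Here we instead use $n-3$ of the classes at once. When they
all vanish, Cramer's rule produces a very positive invertible subsheaf of the
normal sheaf in $\PP^n$.

Section~\ref{sec-first} applies this on the general member of a pencil.
Section~\ref{sec-second} applies it on the surface, using a Zariski
decomposition as in Sakai's treatment of Reider's theorem \cite{Sa2}.
Section~\ref{sec-examples} contains the examples.

\section{The first bound} \label{sec-first}

Theorem~\ref{thm-pencil} will be deduced from the following inequality.

\begin{thm} \label{thm-ineq}
Assume $m\geq1$. There is a countable union $Z$ of proper closed subvarieties
of $X$ with the following property. Let $\Gamma$ be the general member of a
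pencil whose image is not contained in $Z$. Let $e$, $g$ and $p$ be its
degree, geometric genus and arithmetic genus. If $\Gamma$ is $m$-normal, then
$$
(m-4)e\ \leq\ 2g+2p-4\ \leq\ 4p-4 .
$$
\end{thm}

Let $f:S\to X$ be a generically finite morphism from a smooth, connected,
projective surface. Put $N=f^*T_X/T_S$ and $N'=f^*T_{\PP^n}/T_S$. These
sheaves have ranks $n-3$ and $n-2$, and may have torsion. They form a locally
split exact sequence
\begin{equation} \label{eq-normal}
0\to N\to N'\to \OO_S(dH)\to 0 .
\end{equation}
The set $Z$ of the next lemma, which is standard, serves for all the
theorems.

\begin{lem} \label{lem-Z}
There is a countable union $Z$ of proper closed subvarieties of $X$ such that
$N$ is generically generated by global sections whenever
$f(S)\not\subset Z$.
\end{lem}

\begin{proof}
By the theory of Hilbert schemes, every pair $(S,f)$ is a fiber of one of
countably many families $(q:\mathcal S\to B,\ \Phi:\mathcal S\to X)$, with
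$B$ quasi-projective and $q$ smooth and projective with connected fibers.
Suppose $B$ is smooth and irreducible and $\Phi$ is dominant. Then $\Phi$ is
smooth on a dense open set, whose image in $B$ is open. By Noetherian
induction we may therefore subdivide the bases so that each is smooth and
irreducible, and either $\Phi$ is not dominant or every fiber of $q$ contains
a point where $\Phi$ is smooth.

Let $Z$ be the union of the closures of the images of the non-dominant
$\Phi$. If $f(S)\not\subset Z$, then $(S,f)$ is the fiber over a point $b$ in
a family of the second kind. The derivative of $\Phi$ induces a generically
surjective map $T_bB\otimes\OO_S=T_{\mathcal S}|_S/T_S\to N$.
\end{proof}

\begin{prop} \label{prop-key}
Assume $f(S)\not\subset Z$. There are classes
$\epsilon_1,\dots,\epsilon_{n-3}\in H^1(S,K-mH)$ and a dense open set
$U\subset S$ with the following property. Let $Y$ be either $S$ or a smooth,
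connected curve in $S$ meeting $U$. Let $D$ be an effective divisor on $Y$,
and put
$$
L=(mH-K)|_Y-D .
$$
If every $\epsilon_j$ has image zero in $H^1(Y,-L)$, then
\begin{enumerate}
\item[(i)] there is an injective map $\OO_Y(L)\to N'|_Y$, and
\item[(ii)] the class $(K+4H)|_Y-L$ is effective.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=n-3$ and $R=K+(n+1-d)H$, so that $R-dH=K-mH$. The exterior product
with $\bigwedge^2df$ defines a map
$$
\det:\textstyle\bigwedge^rN\to
\mathcal Hom(\bigwedge^2T_S,\bigwedge^{n-1}f^*T_X)=\OO_S(R).
$$
By Lemma~\ref{lem-Z}, there are global sections $s_1,\dots,s_r$ of $N$ with
$\rho=\det(s_1,\dots,s_r)\neq0$. Let $U$ be the set where $\rho$ does not
vanish. On $U$ the map $f$ is an immersion. Define
$\lambda_j:N\to\OO_S(R)$ by
$$
\lambda_j(v)=\det(s_1,\dots,s_{j-1},v,s_{j+1},\dots,s_r).
$$
For every local section $v$ of $N$,
\begin{equation} \label{eq-Cramer}
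\rho\, v=\sum_j\lambda_j(v)\,s_j \quad\text{in } N(R).
\end{equation}
To see this, work locally. Lift $v$ and the $s_j$ to $f^*T_X$, and form the
square matrix whose columns are the images of a frame of $T_S$ and the lifts
of the $s_j$. Its determinant is $\rho$. Cramer's rule writes $\rho v$ as a
combination of the columns with regular coefficients, the coefficient of
$s_j$ being $\lambda_j(v)$. The first two columns vanish in $N$. This proves
\eqref{eq-Cramer}, even where $N$ has torsion.

Let $\epsilon\in H^1(S,N(-dH))$ be the class of \eqref{eq-normal}, and put
$\epsilon_j=\lambda_j(\epsilon)$. By \eqref{eq-Cramer},
$\rho\epsilon=\sum s_j\epsilon_j$. Since \eqref{eq-normal} is locally split,
restricting and twisting gives an exact sequence
$$
0\to N|_Y(-L)\to N'|_Y(-L)\to\OO_Y(R+D)\to0 .
$$
Let $\sigma$ be the section of $\OO_Y(D)$ defining $D$. The connecting map
sends $\sigma\rho|_Y$ to
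$$
\sigma\cdot(\rho\epsilon)|_Y=\sum_j s_j|_Y\cdot(\sigma\,\epsilon_j|_Y)=0 .
$$
So $\sigma\rho|_Y$ lifts to a map $\theta:\OO_Y(L)\to N'|_Y$. The composite
of $\theta$ with $N'|_Y\to\OO_Y(dH)$ is $\sigma\rho|_Y\neq0$. This proves
(i).

As for $N$, there is a determinant map
$\bigwedge^{n-2}N'\to\OO_S(K+(n+1)H)$, which is an isomorphism over $U$.
Choose $y\in Y\cap U$ outside $D$. Then $\theta$ is nonzero on the fiber at
$y$. By the Euler sequence, $N'$ is a quotient of $\OO_S(H)^{n+1}$. So there
are $n-3$ maps $\OO_S(H)\to N'$ which, together with $\theta$, span the fiber
of $N'$ at $y$. Their determinant is a nonzero map
$$
\OO_Y(L+(n-3)H)\to\OO_Y(K+(n+1)H).
$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ineq}]
Let $S$ be a desingularization of the pencil, with its morphisms $f:S\to X$
and $\pi:S\to\PP^1$. A general fiber $C$ of $\pi$ meets $U$ and is the
normalization of the member $\Gamma$. Also $\omega_S|_C\cong\omega_C$.

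Consider the exact sequence
$$
H^1(S,\omega_S)\to H^1(C,\omega_C)\to H^2(S,\omega_S(-C))\to
H^2(S,\omega_S)\to0 .
$$
By Serre duality, the last three spaces have dimensions $1$, $h^0(S,C)=2$ and
$1$. Hence the first map is zero. If $P$ is a form of degree $m$ on $\PP^n$,
then $P\epsilon_j$ lies in $H^1(S,\omega_S)$, so its restriction to $C$
vanishes. In other words, the functional
$$
\epsilon_j|_C\in H^1(C,\omega_C(-mH))=H^0(C,mH)^\vee
$$
vanishes on the restrictions of all forms of degree $m$. Since $\Gamma$ is
$m$-normal, it vanishes on $H^0(\Gamma,\OO_\Gamma(m))$.

Let $D$ be the divisor on $C$ defined by the conductor of $C\to\Gamma$. Then
$H^0(C,mH-D)\subset H^0(\Gamma,\OO_\Gamma(m))$, and $\deg D\leq 2(p-g)$ by
\cite[IV.11]{Se}. By duality, each $\epsilon_j$ has image zero in
$H^1(C,\omega_C(-mH+D))$. Proposition~\ref{prop-key}(ii) shows that
$2K_C-(m-4)H|_C+D$ is effective. Taking degrees,
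\[
(m-4)e\leq 4g-4+2(p-g)=2g+2p-4 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pencil}]
We use two classical facts about an integral curve of degree $e$ and
arithmetic genus $p$. It is $t$-normal for all $t\geq e-1$ \cite{GLP}. It
satisfies $p\leq\binom{e-1}{2}$, with equality for plane curves, and
Castelnuovo's bound $p\leq(e-2)^2/4$ if it is not planar
\cite[Chapter 3]{Ha}.

\textbf{Proof of (i).}
Suppose $e\leq k$. Then $e\leq m$, so $\Gamma$ is $m$-normal.
Theorem~\ref{thm-ineq} gives $(m-4)e\leq 4p-4\leq 2e(e-3)$. Thus
$e\geq m/2+1$, so $e\geq k+1$, a contradiction.

\textbf{Proof of (ii).}
If $m\leq2$, then $k=1$ and there is nothing to prove. If $\Gamma$ is planar,
the claim follows from (i).

Suppose $m\geq4$ and $\Gamma$ is not planar. Then
$(m-4)e\leq 4p-4\leq e(e-4)$, so $e\geq m$. It follows that
$$
4p\geq 4+(m-4)m=(m-2)^2\geq(2k-3)^2 .
$$
Since $p$ is an integer,
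$$
p\geq k^2-3k+3=\binom k2+\frac{(k-2)(k-3)}{2}\geq\binom k2 .
$$

Finally, suppose $m=3$. Then $k=2$, and we must exclude $p=0$. In that case
$\Gamma$ is smooth, rational and $1$-normal, so it is a rational normal curve
in its span. Its normal bundle is
$$
N_{\Gamma/\PP^n}\cong\OO_{\PP^1}(e+2)^{e-1}\oplus\OO_{\PP^1}(e)^{n-e}.
$$
In the preceding proof we now have $C=\Gamma$ and $D=0$. By
Proposition~\ref{prop-key}(i), $N'|_C$ has an invertible subsheaf of degree
$3e+2$. The sheaf $N'|_C$ is the quotient of $N_{\Gamma/\PP^n}$ by the
subsheaf $N_{C/S}\cong\OO_C$. Hence $N_{\Gamma/\PP^n}$ has a subsheaf of rank
$2$ and degree $3e+2$. This forces $3e+2\leq2e+4$, that is, $e\leq 2$,
contradicting (i).
\end{proof}

\section{The second bound} \label{sec-second}

Let $f:S\to X$ be generically finite with $f(S)\not\subset Z$. If $f$
contracts a $(-1)$-curve, then it factors through the blow-down, and this
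changes none of $f(S)$, $K\cdot H$ and $H^2$. A blow-down of a Del Pezzo
surface is a Del Pezzo surface of larger degree. So in this section we assume
that $f$ contracts no $(-1)$-curve.

\begin{lem} \label{lem-nef}
The divisor $K+4H$ is nef. If a positive multiple of $K+H$ is effective, then
$K+H$ is nef.
\end{lem}

\begin{proof}
Since $H$ is nef, by the cone theorem it suffices to test the $K$-negative
extremal rays. Such a ray is spanned by a curve $E$ which is a $(-1)$-curve,
a fiber of a ruling, or a line in $\PP^2$. In every case $K\cdot E\geq-3$ and
$H\cdot E\geq1$, which gives the first claim. For the second,
$(K+H)\cdot E\geq0$ if $E$ is a $(-1)$-curve, and in the other two cases $E$
is nef.
\end{proof}

We use Sakai's form of the vanishing theorem \cite[Theorem 5.1]{Sa1}: if $P$
is a nef $\QQ$-divisor on a smooth projective surface and $P^2>0$, then
$H^1(K+\lceil P\rceil)=0$. Equivalently, $H^1(-\lceil P\rceil)=0$. On a
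surface, no normal crossings hypothesis is needed.

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
Put $A=K+4H$ and $M=mH-K$. Then $A$ is nef, and
$$
M+A=(m+4)H,\qquad M-A=(m-4)H-2K .
$$
Suppose the inequality fails, so that $M\cdot H>A\cdot H\geq0$. Then $m+4>0$,
and
$$
M^2-A^2=(m+4)\,H\cdot(M-A)>0 .
$$
In particular $M^2>0$ and $M\cdot H>0$, so $M$ is big. Let $M=P+E$ be its
Zariski decomposition. Thus $P$ is a nef $\QQ$-divisor, $E$ is an effective
$\QQ$-divisor, $P\cdot E=0$ and $E^2\leq0$. Therefore
\begin{equation} \label{eq-vol}
P^2\geq M^2>A^2\geq 0 .
\end{equation}

Put $D=\lfloor E\rfloor$ and $L=M-D=\lceil P\rceil$. By the vanishing
theorem, $H^1(S,-L)=0$. So Proposition~\ref{prop-key}(ii) applies with $Y=S$,
and $A-L$ is effective. Then $A-P$ is $\QQ$-linearly equivalent to an
effective $\QQ$-divisor. Since $A+P$ is nef,
$$
A^2-P^2=(A-P)\cdot(A+P)\geq0 .
$$
This contradicts \eqref{eq-vol}.
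\end{proof}

The case $n=2d-4$ of Theorem~\ref{thm-DP} needs one more lemma.

\begin{lem} \label{lem-ch}
Every coherent subsheaf $W$ of a trivial vector bundle on $S$ satisfies
$$
2\ch_2(W)\leq (c_1(W)\cdot H)^2/H^2 .
$$
\end{lem}

\begin{proof}
Let $w$ be the rank of $W$. A general linear projection embeds $W$ in
$\OO_S^w$. The cokernel is a torsion sheaf generated by $w$ sections, so it
has a filtration with quotients $\OO_{T_1},\dots,\OO_{T_w}$, where the $T_j$
are proper closed subschemes. Let $D_j$ be the divisorial part of $T_j$. Then
$\sum D_j=-c_1(W)$. The kernel of $\OO_{T_j}\to\OO_{D_j}$ has finite length,
so $\ch_2(\OO_{T_j})\geq-D_j^2/2$. By the Hodge index theorem, and since
$D_j\cdot H\geq 0$,
\[
2\ch_2(W)\leq\sum D_j^2\leq\sum\frac{(D_j\cdot H)^2}{H^2}
\leq\frac{(c_1(W)\cdot H)^2}{H^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DP}]
Suppose $f(S)\not\subset Z$.

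\textbf{Proof of (i).}
If $m\geq4$, Theorem~\ref{thm-surface} gives $K\cdot H\geq0$, a
contradiction. So let $m=3$. Put $h=H^2$ and $b=-K\cdot H>0$.

The pullback $C$ of a general hyperplane is a smooth, connected curve, and
$\deg H|_C=h>h-b=\deg K_C$. So $H^1(C,tH)=0$ for $t\geq1$. Starting from
$H^1(S,\OO_S)=0$, induction gives $H^1(S,tH)=0$ for all $t\geq0$. By duality
$H^1(S,K-3H)=0$, so Proposition~\ref{prop-key} applies with $Y=S$ and $D=0$.

By part (ii) of the proposition, $2K+H$ is effective. Hence so is $2(K+H)$,
and $K+H$ is nef by Lemma~\ref{lem-nef}. Intersecting $2K+H$ with $H$ and
with $K+H$ gives
\begin{equation} \label{eq-two}
h-2b\geq0,\qquad 2K^2\geq3b-h .
\end{equation}

By part (i) of the proposition, $\OO_S(2H-K)$ is a subsheaf of $N'(-H)$. Let
$W$ be its preimage under the surjection $\OO_S^{n+1}\to N'(-H)$. Then $W$
has a filtration with quotients $\OO_S(-H)$, $T_S(-H)$ and $\OO_S(2H-K)$.
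Using Noether's formula $c_2(S)=12-K^2$, we find
$$
c_1(W)=-(2K+H),\qquad 2\ch_2(W)=4K^2+7h+2b-24 .
$$
Lemma~\ref{lem-ch} and \eqref{eq-two} now give
$$
5h+8b-24\ \leq\ 2\ch_2(W)\ \leq\ (h-2b)^2/h\ \leq\ h-2b .
$$
So $4h+10b\leq24$, and $h+b<6$. Since $H^1(S,H)$ and $H^2(S,H)$ vanish,
Riemann--Roch gives $h^0(S,H)=1+(h+b)/2<4$. Therefore $f(S)$ is a plane.
Theorem~\ref{thm-surface}, applied to the inclusion of this plane, gives
$-6\geq-1$, a contradiction.

\textbf{Proof of (ii).}
Here $m\geq1$. A curve contracted by $f$ has negative self-intersection, so
on a Del Pezzo surface it would be a $(-1)$-curve. Hence $f$ is finite and
$H$ is ample. Kodaira vanishing gives $H^1(S,K-mH)=0$. By
Proposition~\ref{prop-key}(i), $N'(K-mH)$ has a nonzero section. Consider the
exact sequence
$$
H^0(S,f^*T_{\PP^n}(K-mH))\to H^0(S,N'(K-mH))\to H^1(S,T_S(K-mH)).
$$
The first term vanishes by the Euler sequence, because
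$H^0(S,K-(m-1)H)$ and $H^1(S,K-mH)$ are zero. The last term is dual to
$H^1(S,\Omega^1_S(mH))$. On a Del Pezzo surface of degree at least $5$, one
has $H^1(\Omega^1_S\otimes\mathcal L)=0$ for every ample line bundle
$\mathcal L$. This is Bott vanishing for toric varieties in degree at least
$6$, and a theorem of Totaro in degree $5$; see \cite{To}. So the middle term
vanishes, a contradiction.
\end{proof}

\section{The examples} \label{sec-examples}

Most of the examples have the form
\begin{equation} \label{eq-sum}
X=\{F(x)+G(y)=0\}\subset\PP(V_1\oplus V_2),
\end{equation}
where $F$ and $G$ are general forms of degree $d$ on vector spaces $V_1$ and
$V_2$. Such an $X$ is smooth and dominates $\PP(V_1)\times\PP(V_2)$. Building
subvarieties of $X$ from the two summands is familiar from the inductive
structure of Fermat varieties \cite{SK}.

\begin{lem} \label{lem-line}
Let $1\leq a\leq d$, and let $F$ be a general form of degree $d$ on a vector
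space $V$ of dimension at least $a+1$. For general $x\in V$ there is
$x'\in V$, linearly independent of $x$, such that
$$
F(ux+vx')=u^aA(u,v),
$$
where the binary form $A$ has no repeated factor and is not divisible by $u$.
\end{lem}

\begin{proof}
Let $I$ be the variety of triples $(F,x,x')$ such that $x$ and $x'$ are
independent and $u^a$ divides $F(ux+vx')$. It is a vector bundle over the
space of independent pairs, hence irreducible. For fixed $(F,x)$, the
divisibility consists of $a$ homogeneous equations of positive degree in
$x'$, one of which is $F(x')=0$. They have a nonzero solution, and it is
independent of $x$ if $F(x)\neq0$. So $I$ dominates the space of pairs
$(F,x)$. The conditions on $A$ define a nonempty open subset of $I$, which
therefore also dominates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Put $a=\lceil n/2\rceil-1$ and $e=d-a=k+1\geq2$. Take $X$ as in
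\eqref{eq-sum}, with $\dim V_1=a+1$ and $\dim V_2=n-a\geq a+1$. Let $(x,y)$
be a general point of $X$. By Lemma~\ref{lem-line}, write
$$
F(ux+vx')=u^aA(u,v),\qquad G(wy+zy')=w^aB(w,z).
$$
For $t\in\CC^*$, embed $\PP^2$ linearly in $\PP^n$ by
$$
(u:v:z)\mapsto(ux+vx',\ tuy+zy').
$$
The equation of $X$ restricts to $u^a\bigl(A(u,v)+t^aB(tu,z)\bigr)$. So $X$
contains the plane curve of degree $e$
$$
\Gamma_t:\quad A(u,v)+t^aB(tu,z)=0 .
$$
Since $A(1,0)+B(1,0)=F(x)+G(y)=0$, the curve $\Gamma_1$ contains $(x,y)$.

Because $A(0,1)$ and $B(0,1)$ are nonzero, $\Gamma_t$ meets the line $u=0$ in
$e$ distinct points, and so is smooth there. On the chart $u=1$, its equation
is $\alpha(v)+t^d\beta(z/t)=0$, where $\alpha=A(1,\cdot)$ and
$\beta=B(1,\cdot)$. A singular point gives critical values $c$ of $\alpha$
and $c'$ of $\beta$ with $c+t^dc'=0$. These critical values are nonzero,
since $\alpha$ and $\beta$ have simple roots. So $\Gamma_t$ is smooth for all
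but finitely many $t$.

The total space of the family is a hypersurface in $\CC^*\times\PP^2$ with
one-dimensional fibers and integral general fiber, so it is integral.
Distinct smooth members span distinct planes, so the image in $X$ is a
surface. The closure in $\PP^1\times X$ is the required pencil.
\end{proof}

The next proposition proves the claims of optimality for
Theorems~\ref{thm-surface} and~\ref{thm-DP}.

\begin{prop} \label{prop-examples}
Let $d\geq3$. There are smooth hypersurfaces of degree $d$ in $\PP^n$ swept
out by
\begin{enumerate}
\item[(i)] smooth surfaces of degree $d-1$ in $\PP^3$, if $n=5$;
\item[(ii)] planes, if $n=2d+1$;
\item[(iii)] images of finite morphisms from $\PP^1\times\PP^1$, if $n=2d-1$.
\end{enumerate}
The surfaces in \textup{(i)} and \textup{(ii)} satisfy $2K=(2d-n-5)H$. For
$d=4$, those in \textup{(i)} are Del Pezzo surfaces, and $n=2d-3$.
\end{prop}

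\begin{proof}
\textbf{Proof of (i).}
The Fermat fourfold contains a plane. Blowing up the plane resolves the
projection from it to a morphism onto $\PP^2$. The general fiber is smooth,
and is the residual surface of degree $d-1$ in a $\PP^3$ containing the
plane. It has $K=(d-5)H$.

\textbf{Proof of (ii).}
Take \eqref{eq-sum} with $\dim V_1=\dim V_2=d+1$, and apply
Lemma~\ref{lem-line} with $a=d$ to both summands. For a general point $(x,y)$
of $X$, the plane spanned by $(x,y)$, $(x',0)$ and $(0,y')$ lies in $X$.

\textbf{Proof of (iii).}
Take \eqref{eq-sum} with $\dim V_1=\dim V_2=d$. Scale a general point $(x,y)$
of $X$ so that $F(x)=1$ and $G(y)=-1$. The hypersurface $\{F=u^d\}$ in
$\PP(V_1\oplus\CC)=\PP^d$ is smooth of degree $d$, so it is swept out by
smooth conics \cite[V.4]{Ko1}. The general conic of a sweeping family is
free, and the evaluation map is smooth on the space of free curves
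\cite[II.3]{Ko1}. By generic smoothness, a general free conic is transverse
to the smooth divisor $u=0$.

Parametrize such a conic through $(x,1)$ so that $u=s_0s_1$ and the point
$(x,1)$ corresponds to $s=(1,1)$. This gives a homogeneous quadratic map
$\xi:\CC^2\to V_1$, vanishing only at the origin, with
$$
F(\xi(s_0,s_1))=(s_0s_1)^d,\qquad \xi(1,1)=x .
$$
In the same way there is $\eta:\CC^2\to V_2$ with
$G(\eta(s_0,s_1))=-(s_0s_1)^d$ and $\eta(1,1)=y$. Define
$$
f(\sigma,\tau)=\bigl(\xi(\sigma_0\tau_0,\sigma_1\tau_1),\
\eta(\sigma_0\tau_1,\sigma_1\tau_0)\bigr).
$$
Then $F+G$ vanishes on the image. The four monomials $\sigma_i\tau_j$ have no
common zero on $\PP^1\times\PP^1$, so $f$ is a morphism to $X$. It is finite
because $f^*\OO(1)=\OO(2,2)$, and its image contains $(x,y)$.
\end{proof}

\begin{rmk}
The arithmetic genus in Theorem~\ref{thm-pencil}(ii) cannot be replaced by
the geometric genus. For $3\leq d<n$, take \eqref{eq-sum} with $\dim V_1=d$,
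so that $\dim V_2\geq2$. Let $(x,y)\in X$ and $y'\in V_2$ be general. By
Lemma~\ref{lem-line}, $F(ux+vx')=u^{d-1}A(u,v)$ with $A$ linear and not
divisible by $u$. The plane curves
$$
u^{d-1}A(u,v)+w^dG(y+ty')=0
$$
form a pencil through $(x,y)$ whose general member is rational. In
particular, these hypersurfaces are swept out by rational surfaces.
\end{rmk}

\begin{rmk} \label{rmk-codim}
The set $Z$ cannot in general be taken of codimension $2$. Let
$X=\{y_0^d-y_1^d+F=0\}$, where $F$ defines a smooth hypersurface
$X'\subset\PP^{n-2}$. The divisor $y_0=y_1$ in $X$ is a cone over $X'$. If
$d\leq n-2$, then $X'$ is swept out by lines or conics, so this divisor is
swept out by planes or quadric cones.

For Theorem~\ref{thm-pencil}(ii), a divisor can be needed even when $d=n$.
Let $d=n=3j+1\geq10$ and $F=w^d+F_0$, with $F_0$ general in $d-2$ variables.
By Lemma~\ref{lem-line} with $a=d-3$, a general point of $X'$ lies on a
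smooth affine plane curve $w^d+\alpha(v)=0$, with $\alpha$ cubic. Its smooth
completion has genus $d-1$ and one point at infinity, where $v$ and $w$ have
poles of orders $d$ and $3$. Lift the curve to the cone by setting
$y_0=y_1=tw^j$. Since $w^j/v$ is a local parameter at infinity, for $t\neq0$
the lift is a smooth curve of degree $d$, hence is $(n-1)$-normal. These
pencils sweep out the cone, and $d-1<\binom{\lfloor d/2\rfloor}{2}$.
\end{rmk}

\end{document}
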